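\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill Q.E.D.\medskip}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\bt}{\mathbf t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cof}{\operatorname{cof}}

\title{Beyond convolution symmetries: the linear maps and\\ matrix couplings that produce $\tau$-functions}
\author{Claude}
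\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convolution symmetries multiply the Schur coefficients of a KP or 2KP-Toda $\tau$-function by content products, and turn Hermitian matrix integrals into externally coupled ones. We determine all linear maps that preserve $\tau$-functions, and all couplings that produce them. Apart from a trivial class, a coupling to a Hermitian matrix $M$ gives a KP $\tau$-function for every polynomial deformation of one fixed weight if and only if it is the product of a KP $\tau$-function of $M$ and a 2KP $\tau$-function of the flow variables and $M$. This is deduced from a converse to the Andr\'eief identity, valid for all analytic integrands that vanish at coinciding points, and false for smooth ones. When the number of integration variables is allowed to vary, the only nontrivial solutions are Fredholm determinants. The same method extends Westwick's classification of Grassmann cone preserving maps to the Sato Grassmannian, and gives all diagonal symmetries, including those with zeros and poles.
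\end{abstract}

\section{Introduction: linear operations on $\tau$-functions}

A formal series
\begin{equation}
\tau(\bt)=\sum_\lambda \pi(\lambda)s_\lambda(\bt),\qquad \bt=(t_1,t_2,\dots),
\end{equation}
is a $\tau$-function of the KP hierarchy when its Schur coefficients satisfy the Pl\"ucker relations \cite{Sa,JM}. The 2KP-Toda hierarchy \cite{UT} is described in the same way by the coefficients $\pi_N(\lambda,\mu)$ of a sequence of double Schur series. Since the relations are quadratic, few linear operations preserve them. Harnad and Orlov \cite[Prop.~3.1]{HO} showed that the {\it convolution symmetries}
\begin{equation}
\pi(\lambda)\mapsto r_\lambda(N)\pi(\lambda),\qquad
\pi_N(\lambda,\mu)\mapsto r_\lambda(N)\,\pi_N(\lambda,\mu)\,\tilde r_\mu(N)
\label{conv}
\end{equation}
do so. Here $\{\rho_i\}_{i\in\Z}$ are nonzero constants, subject to convergence conditions,
\begin{equation}
r_\lambda(N)=c_r(N)\prod_{(i,j)\in\lambda}\frac{\rho_{N-i+j}}{\rho_{N-i+j-1}},
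\qquad c_r(0)=1,\quad c_r(N+1)=\rho_Nc_r(N),
\end{equation}
and $\tilde r_\mu(N)$ is formed from a second such sequence. They deduced that the integral over $N\times N$ Hermitian matrices
\begin{equation}
Z_F(\bt;p)=\int d\mu(M)\,\det p(M)\,F(\bt,M)
\label{ZF}
\end{equation}
is a KP $\tau$-function when the coupling is of hypergeometric type \cite{OS},
\begin{equation}
F(\bt,M)=\sum_\lambda r_\lambda(N)s_\lambda(\bt)s_\lambda([M]),\qquad [M]_i:=\tfrac1i\tr M^i.
\label{hyp}
\end{equation}
In (\ref{ZF}), $d\mu$ is a conjugation invariant measure with eigenvalue distribution $\Delta(x)^2\prod_a d\mu_0(x_a)$, $\Delta$ is the Vandermonde determinant, and the polynomial $p$ deforms the weight $d\mu_0$. At $\bt=[A]$, this class contains the external source model with coupling $e^{\tr AM}$, treated also by Wang \cite{Wa}.

These are sufficient conditions. The purpose of this paper is to replace them by necessary and sufficient ones. There is always a trivial class of solutions, which we call of {\it linear type}: those whose values lie in a vector space consisting entirely of $\tau$-functions, such as the series in one-row Schur functions.

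For the main result ({\bf Proposition \ref{matrix}}), fix a single weight $d\mu_0$, and let $F$ be any series in $\bt$ whose coefficients are invariant polynomials in $M$. Unless $F$ is of linear type, (\ref{ZF}) is a KP $\tau$-function for every $p$ if and only if
\begin{equation}
F(\bt,M)=\sigma([M])\,\tau^{(2)}(\pm\bt,[M]),
\label{main}
\end{equation}
where $\sigma$ is a polynomial KP $\tau$-function and $\tau^{(2)}$ is a 2KP $\tau$-function. The couplings (\ref{hyp}) are those with $\sigma=1$ and $\tau^{(2)}$ diagonal.

The reason is that the Andr\'eief identity has a converse ({\bf Proposition \ref{andreief}}). Suppose that an analytic symmetric integrand $G$, vanishing at coinciding points, gives a $\tau$-function
\begin{equation}
\frac1{N!}\int G(x_1,\dots,x_N;\bt)\,d\nu(x_1)\cdots d\nu(x_N)
\label{Nfold}
\end{equation}
for every measure $\nu$. Then it is of linear type or a product of two determinants. The variables may range over any connected analytic manifold, but analyticity cannot be weakened to smoothness ({\bf Example \ref{smooth}}). For sums of integrals (\ref{Nfold}) over all $N$, which include the two-matrix models of \cite[\S4]{HO}, the solutions not of linear type are exactly Fredholm determinants ({\bf Proposition \ref{fredholm}}).

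The symmetries themselves are classified in Section 3. A linear map sends polynomial KP $\tau$-functions to $\tau$-functions if and only if it is of linear type or its kernel is $\tau^{(2)}(\pm\bt,\tilde\bt)$ ({\bf Proposition \ref{linear}}). No diagonality, invertibility or convergence is assumed. For both hierarchies, the diagonal ones are the maps (\ref{conv}) and their limits in which some $\rho_i$ become $0$ or $\infty$ ({\bf Proposition \ref{diagonal}}).

The closest earlier result is Westwick's classification of linear maps between finite dimensional exterior powers that preserve decomposable vectors (\cite{We}, see also \cite[\S1.2]{KPRS}). Such maps were applied to the KP hierarchy in \cite{GK}. Proposition \ref{linear} is the extension of Westwick's theorem to infinite dimensions, proved here independently; its form is modelled on the Borcea--Br\"and\'en description of stability preservers \cite{BB}. For earlier converses concerning diagonal series and content products, see \cite{Ca,AMMN}. The results of Section 4 require more than a classification of symmetries, since the matrix integrals fill only a small part of the Grassmannian, and most couplings (\ref{main}) do not come from a symmetry ({\bf Example \ref{notsym}}). Their sufficiency parts rest on familiar arguments (cf.~\cite{HO,ASW,PS}). Determinantal correlations were derived in \cite{BOS} from Pl\"ucker-type identities for averages of Schur functions, where the coupling is prescribed. To our knowledge, the necessity statements of Section 4, with the whole integrand unknown, are new.

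All the proofs use one observation. When $\nu$ is a sum of point masses, the integral is affine in each mass, and a family of $\tau$-functions with this property is determined by its lowest coefficients. The next section sets this up.

\section{Fermionic description of $\tau$-functions}

\subsection{Fock space as a Grassmann algebra}

Let $\Omega=\Omega_+\sqcup\Omega_-$, with both parts countably infinite. A {\it configuration} $I\subset\Omega$ is obtained from $\Omega_-$ by exchanging finitely many of its elements for equally many elements of $\Omega_+$. Take anticommuting generators $\xi_i$ $(i\in\Omega_+)$ and $\eta_j$ $(j\in\Omega_-)$, and let $|I\rangle$ be, up to sign, the product of those indexed by the symmetric difference $I\triangle\Omega_-$. Its {\it degree} is the number of $\xi$'s in it. The formal sums $\sum\pi_I|I\rangle$ form a commutative algebra $\hF$, and the finite sums a subalgebra $\FF$. The vacuum is $1$.

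Let $U$ and $V$ be the spaces of formal linear combinations of the $\xi_i$ and of the $\eta_j$, and $U_0,V_0$ the subspaces of finite ones. Elements $X=\sum X_{ij}\xi_i\eta_j$ of degree one are called {\it matrices}, but they are always multiplied in the Grassmann algebra. Thus $u_1u_2\ne0$ means that $u_1,u_2\in U$ are independent, and $X^2=0$ means that $X=uv$ with $u\in U$, $v\in V$. Also $(uv)(u'v')=0$ if and only if $uu'=0$ or $vv'=0$.

The Fermi operators are $\psi_i=\xi_i$, $\psi_i^\dag=\partial/\partial\xi_i$ for $i\in\Omega_+$, and $\psi_j=\partial/\partial\eta_j$, $\psi_j^\dag=\eta_j$ for $j\in\Omega_-$. Put
\begin{equation}
B(f,f'):=\tfrac12\sum_{i\in\Omega}\big(\psi_if\otimes\psi_i^\dag f'+\psi_if'\otimes\psi_i^\dag f\big),
\qquad \TT:=\{\tau\in\hF: B(\tau,\tau)=0\}.
\end{equation}
The elements of $\TT$, including $0$, are the {\it $\tau$-functions}. The components of $B(\tau,\tau)=0$ are the Pl\"ucker relations. Each involves finitely many coordinates, so $\TT$ is closed under coordinatewise limits.

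For the KP hierarchy, $\Omega_+=\Z_{\ge0}$ and $\Omega_-=\Z_{<0}$, and the state $|\lambda\rangle$ with configuration $\{\lambda_j-j\}_{j\ge1}$ is identified with $s_\lambda(\bt)$ \cite{JM}. For the 2KP-Toda hierarchy, $\Omega=\Z\sqcup\Z$ and $\Omega_-=\Z_{<0}\sqcup\Z_{\ge0}$. Up to a fixed sign, $\pi_N(\lambda,\mu)$ is then the coordinate at
\begin{equation}
\{\lambda_j-j+N\}\ \sqcup\ \big(\Z\setminus\{\mu_j-j+N\}\big).
\label{toda}
\end{equation}
This is the two-component form of the hierarchy \cite{UT}. Every statement below that does not mention the KP variables applies to both cases.

For an array $C=(C_{ij})$ put
\[
\partial_C:=\sum C_{ij}\frac{\partial}{\partial\eta_j}\frac{\partial}{\partial\xi_i},
\qquad \langle C,X\rangle:=\partial_CX=\sum C_{ij}X_{ij}.
\]
Let $\GG$ be the group acting on $\hF$ generated by nonzero scalars, multiplications by $e^X$, and the operators $e^{\partial_C}$ with $C$ finitely supported. Each coordinate of $\hat gf$, for $\hat g\in\GG$, depends on finitely many coordinates of $f$. Up to signs, $\GG$ contains all finite permutations of $\Omega$. Fix also an algebra involution $\omega$ that exchanges the $\xi$'s with the $\eta$'s; it normalizes $\GG$. In the KP case we take $\xi_a\leftrightarrow\eta_{-a-1}$, which is the substitution $\bt\mapsto-\bt$.

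Both $\GG$ and $\omega$ preserve the relation $B(f,f')=0$. For $\GG$, this is the standard fact that $\sum\psi_i\otimes\psi_i^\dag$ commutes with $\hat g\otimes\hat g$. The involution $\omega$ only exchanges the $\psi$'s with the $\psi^\dag$'s.

\begin{lemma}\label{basic}
{\rm (a)} $B(1,f)=0$ if and only if $f=h+X$, with $h\in\C$ and $X$ a matrix.

{\rm (b)} $B(X,X')=-B(1,XX')$. Hence $B(h+X,h'+X')=0$ if and only if $XX'=0$.

{\rm (c)} The $\tau$-functions with constant term $1$ are the $e^X$, and $\GG$ is transitive on $\TT\setminus\{0\}$.
\end{lemma}
\begin{pf}
We have $2B(1,f)=\sum_i\xi_i\otimes\partial f/\partial\xi_i+\sum_j\partial f/\partial\eta_j\otimes\eta_j$. The sums cancel in degree one. For degree $k\ge2$, the first contributes $1$ and $2k-1$ generators to the two tensor factors, and the second $2k-1$ and $1$, so nothing cancels. This proves (a). Since $1\in\TT$, also $e^X\in\TT$, and (b) is the polarized quadratic part of $B(e^X,e^X)=0$. If $\tau=1+X+\cdots\in\TT$, the lowest nonconstant term $f$ of $e^{-X}\tau$ would have degree at least two and satisfy $B(1,f)=0$. So $\tau=e^X$. Finally, a finite permutation moves any nonzero coordinate to the vacuum.
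\end{pf}

\begin{lemma}\label{ann}
Let $u_1u_2\ne0$, $v_1v_2\neq0$, and let $Y$ be a matrix.

{\rm (a)} If $Yu_1v=Yu_2v=0$ with $v\ne0$, then $Y\in Uv$. The same holds with $U,V$ exchanged.

{\rm (b)} If $Yu_1v_1=Yu_2v_2=0$, then $Y\in\spn(u_1v_2,u_2v_1)$.

{\rm (c)} If $Yu_iv_j=0$ for all $i,j\in\{1,2\}$, then $Y=0$.

{\rm (d)} A vector space of matrices of rank at most one lies in some $Uv$ or some $uV$.
\end{lemma}
\begin{pf}
Replace suitable generators by the given vectors. Then $Yu_iv_j=0$ says that $Y$ vanishes outside row $i$ and column $j$, which gives (a)--(c). In (d), any two elements have product zero. If two of them have independent left factors, they have a common right factor and (a) applies. Otherwise all have a common left factor.
\end{pf}

It follows that, up to $\GG$ and $\omega$, every vector space contained in $\TT$ lies in some $\C\oplus Uv$. This describes the solutions of linear type.

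We shall also use Wick's theorem \cite{JM}, only to rewrite results in the KP variables. With $\tau_0=\hat g1$, it states that
\begin{equation}
\frac{[\hat g(u_1v_1\cdots u_nv_n)](\bt)}{\tau_0(\bt)}
=\det\left(\frac{[\hat g(u_pv_q)](\bt)}{\tau_0(\bt)}\right)_{1\le p,q\le n}.
\label{wick}
\end{equation}

\subsection{Multi-affine families of $\tau$-functions}

For $P\subset[m]:=\{1,\dots,m\}$, write $w_P=\prod_{p\in P}w_p$ and $x_P=(x_p)_{p\in P}$.

\begin{lemma}\label{cube}
Let $f(w)=\sum_Pw_Pf_P$ and $f'(w)=\sum_Pw_Pf'_P$ lie in $\TT$ for all $w\in\C^m$, and suppose that $f-f'=w_1\cdots w_m\,\theta$. Then $B(\theta,f_P+f'_P)=0$ for every $P$. In particular, $B(\theta,f_P)=0$ for $P\ne[m]$.
\end{lemma}
\begin{pf}
$0=B(f,f)-B(f',f')=w_1\cdots w_m\,B(\theta,f+f')$.
\end{pf}

Let $D$ be a connected real-analytic manifold. A map is called analytic if its coordinates are complex-valued real-analytic functions. An analytic map on $D^n$ that is not identically zero is nonzero on a dense open set.

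\begin{definition}\rm
A {\it system} on $D$ is a sequence $G$ of symmetric analytic maps $G_n:D^n\to\hF$, $n\ge0$, that vanish whenever two arguments coincide. We omit the index $n$. For a finitely supported complex measure $\nu=\sum_pw_p\delta_{x_p}$, put
\begin{equation}
Z[\nu]:=\sum_{n\ge0}\frac1{n!}\int_{D^n}G_n\,d\nu^{\otimes n}=\sum_Pw_P\,G(x_P).
\label{Znu}
\end{equation}
The system is {\it integrable} if $Z[\nu]\in\TT$ for all such $\nu$. It is of {\it linear type} if its values span a vector space contained in $\TT$, that is, if $B$ vanishes on every pair of values.
\end{definition}

The last expression in (\ref{Znu}) is valid whether or not the $x_p$ are distinct. Every value of an integrable system lies in $\TT$, being a top coefficient of (\ref{Znu}). Put $Z_x[\nu]:=Z[\nu+\delta_x]-Z[\nu]$, which is the derivative with respect to the mass at $x$.

\begin{lemma}\label{nondeg}
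Let $G$ be integrable and not of linear type.

{\rm (a)} There are $\nu_0,x,y$ with $Z[\nu_0]\ne0$ and $B(Z_x[\nu_0],Z_y[\nu_0])\ne0$.

{\rm (b)} If $G_n=0$ for $n\neq N$, then $N\ge2$ and
\[
B\big(G(z,x),G(z,y)\big)\equiv0\ \ (z\in D^{N-1}),\qquad
B\big(G(z,x_1,x_2),G(z,x_3,x_4)\big)\not\equiv0\ \ (z\in D^{N-2}).
\]
\end{lemma}
\begin{pf}
For $z\in D^k$ and $x\in D^m$, put $f_P=G(z,x_P)$ and $b_P=B(f_P,f_{P^c})=b_{P^c}$. Choose $m$ minimal such that, for some $k$, some $b_P$ is not identically zero. Fix this $k$, and a point $(z,x)$ at which every $b_P$ that is not identically zero is nonzero. By symmetry, whether $b_P$ vanishes depends only on $|P|$. By minimality, $B(f_P,f_Q)=0$ unless $Q=P^c$. Give the points $z_i$ masses $s_i$ and the $x_p$ masses $w_p$. The coefficient of $s_{[k]}^2w_{[m]}$ in $B(Z,Z)=0$ is
\begin{equation}
\sum_Pb_P=0.
\label{sumb}
\end{equation}

We claim that at most three unordered pairs $\{P,P^c\}$ have $b_P\ne0$. Suppose there are four, and use $\GG$ to make one member of the first pair equal to $1$. By Lemma \ref{basic}, the other three pairs are $h_i+X_i$, $h_i'+X_i'$, for $i=1,2,3$. Here $X_iX_i'\ne0$, and all other products of these six matrices, including squares, vanish. Write $X_1=u_1v_1$ and $X_1'=u_2v_2$. By Lemma \ref{ann}(b), $X_2,X_2',X_3$ lie in the plane $\spn(u_1v_2,u_2v_1)$, on which the product is a nondegenerate bilinear form. The matrices $X_2,X_2'$ are a basis of this plane, so $X_3=0$, a contradiction.

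By (\ref{sumb}), $b_P\ne0$ for some $P\ne\emptyset,[m]$, and we may take $|P|\le m/2$. The claim leaves only
\[
(m,|P|)=(2,1),\ (3,1),\ (4,2).
\]
In the last two cases, the three pairs of these sizes are the only nonzero ones. Hence, by (\ref{sumb}), the sum of the $b_Q$ with $1\in Q$, $2\notin Q$ equals $b_{\{1\}}$, $-b_{\{3\}}$ or $-b_{\{1,2\}}$ respectively, and is nonzero. This sum is the coefficient of $s_{[k]}^2w_3\cdots w_m$ in $B(Z_{x_1}[\nu],Z_{x_2}[\nu])$, where $\nu=\sum s_i\delta_{z_i}+\sum_{p\ge3}w_p\delta_{x_p}$. So the latter is nonzero for some $\nu_0$. Differentiating $B(Z,Z)=0$ twice gives $B(Z_x,Z_y)=-B(Z,Z_{xy})$, so $Z[\nu_0]\ne0$. This proves (a).

In case (b), $b_P\ne0$ forces $2|P|=m$. Then $m=2$ contradicts (\ref{sumb}), so $m=4$, which gives both assertions.
\end{pf}

\section{Linear symmetries}

\subsection{Quasi-free operators}

A {\it symmetry} is a linear map $T:\FF\to\hF$ that sends $\TT\cap\FF$ into $\TT$. It is of linear type if its whole image lies in $\TT$. Taking the domain to be $\FF$ allows arbitrary matrix elements $\langle I|T|J\rangle$.

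For linear maps $R:U_0\to U$ and $R':V_0\to V$, let $\Gamma_{R,R'}:\FF\to\hF$ be the algebra homomorphism induced by $\xi_i\mapsto R\xi_i$, $\eta_j\mapsto R'\eta_j$. It sends exponentials of matrices to exponentials of matrices. Their multiples are dense in each finite dimensional Grassmann cone, so $\Gamma_{R,R'}$ is a symmetry. Let $\GG'$ be the group acting on $\FF$ generated by nonzero scalars, the $e^X$ with $X$ finitely supported, and the $e^{\partial_C}$ with $C$ arbitrary. It preserves $\TT\cap\FF$.

\begin{definition}\rm
An operator is {\it quasi-free} if it has the form
\begin{equation}
T=\hat g\,\Gamma_{R,R'}\,\hat g',\qquad \hat g\in\GG,\quad\hat g'\in\GG'.
\end{equation}
In the KP case, a {\it 2KP $\tau$-function} is the kernel of a quasi-free operator,
\begin{equation}
\tau^{(2)}(\bt,\tilde\bt)=\sum_{\lambda,\mu}\langle\lambda|T|\mu\rangle\,s_\lambda(\bt)s_\mu(\tilde\bt).
\end{equation}
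\end{definition}

This is the usual fermionic expression for a 2KP-Toda $\tau$-function at one lattice site \cite[\S2]{HO}, with the group element in Gauss form and no longer required to be invertible (cf.~\cite{Ne}). Convolution symmetries correspond to diagonal invertible $R,R'$.

\begin{proposition}\label{linear}
A linear map $T:\FF\to\hF$ is a symmetry if and only if it is of linear type, or one of $T$ and $\omega T$ is quasi-free.
\end{proposition}
\begin{pf}
Sufficiency was just seen. Let $T$ be a symmetry not of linear type. We are free to compose it with $\GG$ and $\omega$ on the left, and with $\GG'$ on the right.

{\it Normalization.} Let $D$ be a product of finite dimensional subspaces of $U_0$ and $V_0$. The maps $T(a_1b_1\cdots a_nb_n)$, with $(a_p,b_p)\in D$, form an integrable system, with $Z[\nu]=Te^X$ for $X=\int ab\,d\nu$. For $D$ large enough, it is not of linear type. By Lemma \ref{nondeg}(a), after replacing $T$ by some $\hat gTe^X$, we have $T1=1$ and $B(T(a_1b_1),T(a_2b_2))\ne0$ for some $a_i,b_i$.

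Since $1+w\,ab\in\TT$ for all $w$, Lemma \ref{basic} gives $T(ab)=\langle C,ab\rangle+L(ab)$. Here $C$ is an array and $L$ is a linear map on finite matrices with $L(ab)^2=0$. Replacing $T$ by $Te^{-\partial_C}$, we may assume $C=0$.

{\it Degree one.} This step is the classical argument for rank one preservers (cf.~\cite{MM}). The product $L(ab)L(a'b')$ vanishes when $a=a'$ or $b=b'$, so it is alternating in $a,a'$ and in $b,b'$. Write $L(a_ib_i)=u_iv_i$, so that $u_1u_2\ne0$ and $v_1v_2\ne0$. The matrices $L(a_1b_2)$ and $L(a_2b_1)$ have rank one, lie in $\spn(u_1v_2,u_2v_1)$ by Lemma \ref{ann}(b), and have product $-u_1v_1u_2v_2$. After applying $\omega$ if necessary, and rescaling $u_2$ and $v_2$ inversely, we therefore have $L(a_ib_j)=u_iv_j$ for all $i,j\in\{1,2\}$.

By Lemma \ref{ann}(a), $L(ab_j)=(R_ja)v_j$ and $L(a_ib)=u_i(R_i'b)$ for some linear maps $R_j,R_i'$. The identity $L(ab_1)L(a_ib_2)=-L(a_ib_1)L(ab_2)$ gives $(R_1a-R_2a)u_i=0$ for $i=1,2$. So $R_1=R_2=:R$, and likewise $R_1'=R_2'=:R'$. Then
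\[
L(ab)\,u_iv_j=-L(a_ib)L(ab_j)=(Ra)(R'b)\,u_iv_j ,
\]
and Lemma \ref{ann}(c) gives $L(ab)=(Ra)(R'b)$.

{\it Higher degrees.} Suppose that $T$ and $\Gamma=\Gamma_{R,R'}$ agree in degrees below $m$, where $m\ge2$. Take $\alpha_p\in U_0$ and $\beta_p\in V_0$ with $(R\alpha_1)(R\alpha_2)\ne0$ and $(R'\beta_1)(R'\beta_2)\ne0$, and put $\theta=(T-\Gamma)(\alpha_1\beta_1\cdots\alpha_m\beta_m)$. Apply Lemma \ref{cube} to the images of $\prod(1+w_p\alpha_p\beta_p)$ under $T$ and $\Gamma$.

The empty set gives $\theta=h+Y$, and the singletons give $Y(R\alpha_p)(R'\beta_p)=0$. Exchanging $\beta_1$ and $\beta_2$ only changes the sign of $\theta$. Hence $Y(R\alpha_i)(R'\beta_j)=0$ for all $i,j\in\{1,2\}$, and $Y=0$. The set $\{1,2\}$ now gives $h\,B(1,\Gamma(\alpha_1\beta_1\alpha_2\beta_2))=0$, so $h=0$. The tuples considered are dense in every sufficiently large finite dimensional space of tuples. Thus $T=\Gamma$ in degree $m$.
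\end{pf}

\subsection{Convolution symmetries with zeros and poles}

For constants $c_I$, not all zero, define $\hat C|I\rangle=c_I|I\rangle$ on $\hF$. Write $s_\lambda(x)$ for the Schur polynomial in $x=(x_1,\dots,x_N)$.

\begin{proposition}\label{diagonal}
The operator $\hat C$ preserves $\TT$ if and only if there are a configuration $J$ and constants $\kappa_i\in\C$, possibly zero, such that
\begin{equation}
c_I=c_J\prod_{i\in I\triangle J}\kappa_i\qquad\text{for all }I.
\label{diag}
\end{equation}
In the KP case, suppose that $c_\lambda=0$ for $\ell(\lambda)>N$. Then {\rm(\ref{diag})} already follows if
\begin{equation}
\sum_\lambda c_\lambda s_\lambda(x)s_\lambda(\bt)\in\TT\qquad\text{for all }x\in\R^N.
\label{test}
\end{equation}
\end{proposition}
\begin{pf}
Under (\ref{diag}), $c_Ic_{I'}$ depends only on the multiset union of $I$ and $I'$. This union is the same in all terms of a Pl\"ucker relation, so $\hat C$ preserves $\TT$.

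Conversely, normalize some $c_J$ to $1$. For $i\notin J$ and $j\in J$, let the subscript $ij$ refer to $J$ with $j$ replaced by $i$, and let $J'$ be the result of two disjoint replacements $ij$, $i'j'$. Both $\tau$ and $\hat C\tau$ satisfy the three-term relation
\begin{equation}
\pi_J\pi_{J'}\pm\pi_{ij}\pi_{i'j'}\pm\pi_{ij'}\pi_{i'j}=0.
\label{three}
\end{equation}
Up to a scalar, this is the only linear relation among the three products as functions on $\TT$. Hence
\begin{equation}
c_{ij}c_{i'j'}=c_{ij'}c_{i'j},
\label{rank1}
\end{equation}
so $c_{ij}=\kappa_i\kappa_j$ for some constants. Let $\hat C'$ be given by (\ref{diag}) with these constants. By Lemma \ref{basic}(c), a $\tau$-function with $\pi_J\ne0$ is determined by $\pi_J$ and the $\pi_{ij}$. So $\hat C\tau=\hat C'\tau$ whenever $\pi_J\neq0$. For each $I$ there is such a $\tau$ with $\pi_I\ne0$, and (\ref{diag}) follows.

For the last statement, use only the $\tau$-functions $\sum s_\lambda(x)s_\lambda(\bt)$. The condition $\ell(\lambda)\le N$ says that the configuration contains all $j<-N$. If $j$ or $j'$ is less than $-N$, both sides of (\ref{rank1}) vanish. Otherwise the three products in (\ref{three}) are polynomials in $x$ with lexicographic leading coefficient $1$. If they were all proportional they would be equal, which is impossible because $1\pm1\pm1\ne0$. So (\ref{rank1}) again holds, and we may take $\kappa_j=0$ for $j<-N$. The rest of the argument gives (\ref{diag}) for $\ell(\lambda)\le N$, and both sides vanish for the other $\lambda$.
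\end{pf}

If no $c_I$ vanishes, we may take $J=\Omega_-$. Set $\rho_i=\kappa_i$ for $i\ge0$ and $\rho_i=\kappa_i^{-1}$ for $i<0$, on each copy of $\Z$. Then (\ref{diag}) is a constant multiple of $r_\lambda(0)$ in the KP case, and of $r_\lambda(N)\tilde r_\mu(N)$ in the case (\ref{toda}). Thus the maps (\ref{conv}), with no convergence conditions, are exactly the invertible diagonal symmetries, up to a scalar. All other diagonal symmetries are limits of these.

\begin{example}\rm
Taking $J=\Omega_-$ and $\kappa_i\in\{0,1\}$ shows that $\TT$ is preserved by truncation to $\ell(\lambda)\le N$, or to the partitions in a rectangle. It is also preserved by deleting all partitions that have a given number $a$ among their Frobenius arm lengths. This last projection is not a content product with finite factors, since it would need $\rho_a/\rho_{a-1}=0$ and $\rho_{a+1}/\rho_a=\infty$.
\end{example}

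\section{Applications to matrix models}

\subsection{A converse to the Andr\'eief identity}

Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, and fix $v_1,\dots,v_N\in V$. Define a linear map
\[
L_v:\Lambda^N(\C^N\oplus U)\to\hF
\]
as follows. The vector obtained from $e_1\wedge\dots\wedge e_N$ by replacing $e_i$ with $u_i\in U$, for each $i$ in a subset $S$, is sent to $\prod_{i\in S}u_iv_i$. This is well defined, because the product is alternating in the $u_i$. Since
\[
L_v\big((e_1+u_1)\wedge\dots\wedge(e_N+u_N)\big)=e^{\sum u_iv_i},
\]
it follows by taking limits that $L_v$ sends all decomposable vectors into $\TT$.

\begin{proposition}\label{andreief}
Let $G$ be a system on $D$ with $G_n=0$ for $n\ne N$. Then $G$ is integrable if and only if it is of linear type or
\begin{equation}
G(x_1,\dots,x_N)=\det\big(\phi_i(x_j)\big)\;\omega^\epsilon\hat g\,L_v\big(y(x_1)\wedge\dots\wedge y(x_N)\big)
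\label{factor}
\end{equation}
for all $x_j$ in a dense open set $D^\circ\subset D$. Here $\epsilon\in\{0,1\}$, $\hat g\in\GG$, $v\in V^N$, and the maps $\phi:D^\circ\to\C^N$ and $y:D^\circ\to\C^N\oplus U$ are analytic. If $D=\R$ and $G$ has polynomial coordinates, then $\phi$ and $y$ can be taken to have rational coordinates.
\end{proposition}

In the KP variables, write $y=\sum c_ie_i+u$, $\tau_0=\hat g1$ and $f_i(x)=\hat g(c_i(x)+u(x)v_i)$. By (\ref{wick}), formula (\ref{factor}) then reads
\begin{equation}
G(x;\pm\bt)=\tau_0(\bt)^{1-N}\det\big(\phi_i(x_j)\big)\det\big(f_i(x_j;\bt)\big).
\end{equation}

\begin{pf}
For $\nu$ supported in $D^\circ$, formula (\ref{factor}) and the Andr\'eief identity give
\begin{equation}
Z[\nu]=\omega^\epsilon\hat g\,L_v\Big(\int\phi_1y\,d\nu\wedge\dots\wedge\int\phi_Ny\,d\nu\Big)\in\TT.
\label{andr}
\end{equation}
Other measures are limits of these. This proves sufficiency. Now let $G$ be integrable and not of linear type.

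{\it Choice of a base point.} For $a\in D^N$ and $Q\subset[N]$, let $G_Q(x)$ be the value of $G$ at $a$ with the $a_i$, $i\in Q$, replaced by the entries of $x\in D^{|Q|}$. By Lemma \ref{nondeg}(b), we can choose $a$ so that, for all $i\ne k$,
\begin{equation}
B\big(G_i(x),G_k(x')\big)\not\equiv0,\qquad B\big(G(a),G_{\{i,k\}}(x,x')\big)\not\equiv0.
\label{generic}
\end{equation}
Use $\GG$ to make $G(a)=1$. Lemmas \ref{basic} and \ref{nondeg}(b) give $G_i(x)=h_i(x)+X_i(x)$, where for $i\ne k$
\begin{equation}
X_i(x)X_i(x')\equiv0,\qquad X_i(x)X_k(x)\equiv0,\qquad X_i(x)X_k(x')\not\equiv0.
\label{first}
\end{equation}

{\it One variable.} By Lemma \ref{ann}(d), each $X_i$ has a constant right factor or a constant left factor. After applying $\omega$ if necessary, $X_1(x)=u_1(x)v_1$. Suppose that some $X_k$, $k\ne1$, had the form $u\,v(x)$. The second relation in (\ref{first}) and analyticity would give $u_1(x)u\equiv0$ or $v_1v(x)\equiv0$. Either contradicts the third relation. Hence $X_i(x)=u_i(x)v_i$ for all $i$.

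The third relation now gives $v_iv_k\ne0$, and then the second gives $u_i(x)u_k(x)\equiv0$. Put $u=u_1$, and choose a coordinate functional $\ell$ with $\ell(u)\not\equiv0$. Then $u_i=\phi_iu$, where $\phi_i=\ell(u_i)/\ell(u)\not\equiv0$. Moreover $u(x)u(x')\not\equiv0$. On the dense open set $D^\circ$ where all $\ell(u_i)\ne0$, define
\[
y(x)=\sum_i\frac{h_i(x)}{\phi_i(x)}\,e_i+u(x).
\]
These functions are rational in the polynomial case.

Adjoin to $D^\circ$ new points $\bar a_1,\dots,\bar a_N$, with $\phi(\bar a_i)=y(\bar a_i)=e_i$. On this set define $G'=\det(\phi_i(x_j))\,L_v(y(x_1)\wedge\dots\wedge y(x_N))$, and define $G'_Q$ using the base point $\bar a$. By (\ref{andr}), $G'$ gives $\tau$-functions for all finitely supported measures. By construction, $G'_Q=G_Q$ for $|Q|\le1$.

{\it Induction.} Suppose that $G'_Q=G_Q$ for $|Q|<m$, where $2\le m\le N$. Fix $S\subset[N]$ with $|S|=m$, and distinct $i,k\in S$. Take $x\in(D^\circ)^m$ with
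\[
u(x_1)u(x_2)\ne0,\qquad B\big(1,G_{\{i,k\}}(x_1,x_2)\big)\ne0.
\]
By (\ref{generic}), such $x$ are dense. Give $a_j$ the mass $1/s_j$ and $x_p$ the mass $w_p$. Multiply (\ref{Znu}) by $s_1\cdots s_N$, and let $s_j\to0$ for $j\notin S$. This shows that
\[
\sum_{P\subset[m],\ Q\subset S,\ |P|=|Q|}w_P\,s_Q\,G_Q(x_P)\in\TT
\]
for all $w$ and $s$. The same holds for $G'$. The two families differ only in their top coefficient, by $\theta=G_S(x)-G'_S(x)$.

Apply Lemma \ref{cube} in the $2m$ variables $w,s$. The constant term gives $\theta=h+Y$. The terms $w_ps_j$ give $Y\phi_j(x_p)u(x_p)v_j=0$ for $p\in\{1,2\}$ and $j\in\{i,k\}$. So $Y=0$ by Lemma \ref{ann}(c). The term $w_1w_2s_is_k$ then gives $h\,B(1,G_{\{i,k\}}(x_1,x_2))=0$, so $h=0$. By continuity, $G_S=G_S'$ on $(D^\circ)^m$. The case $m=N$ is (\ref{factor}).
\end{pf}

\begin{example}\label{smooth}\rm
The proposition fails for smooth integrands. Let $u_1,u_2,v_1,v_2$ be distinct generators. Choose independent smooth functions $f_1,f_2$ supported in $x>0$, and independent smooth functions $f_3,f_4$ supported in $x<0$. Put $f_+=f_1+f_2u_1v_1$, $f_-=f_3+f_4u_2v_2$, and
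\[
G(x,x')=f_+(x)f_-(x')+f_+(x')f_-(x)+(x-x')^2e^{xx'}u_1v_2 .
\]
This is symmetric and vanishes on the diagonal. Each $Z[\nu]$ has the form
\[
(\alpha+\beta u_1v_1)(\alpha'+\beta'u_2v_2)+\gamma u_1v_2 ,
\]
and lies in $\TT$ because $u_1v_2$ annihilates $u_1v_1$ and $u_2v_2$. The span of the values contains $u_1v_1$ and $u_2v_2$, so $G$ is not of linear type. Nor is it of the form (\ref{factor}), for any functions $\phi,y$. Indeed, every coordinate of (\ref{factor}) is a finite sum of products of functions of one variable, whereas $(x-x')^2e^{xx'}$ is not such a sum on any open set.
\end{example}

\subsection{Externally coupled Hermitian matrix models}

Let $d\mu_0$ be a positive measure on $\R$ with infinite support and finite moments. A {\it coupling} is a series
\[
F(\bt,M)=\sum_\lambda F_\lambda(M)s_\lambda(\bt)
\]
whose coefficients are conjugation invariant polynomials in the $N\times N$ matrix $M$. It is of linear type if the series $F(\,\cdot\,,M)$ span a vector space of $\tau$-functions.

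\begin{proposition}\label{matrix}
The integral {\rm(\ref{ZF})} is a KP $\tau$-function for every complex polynomial $p$ if and only if $F$ is of linear type or
\[
F(\bt,M)=\sigma([M])\,\tau^{(2)}(\pm\bt,[M]).
\]
Here $\sigma$ is a polynomial KP $\tau$-function, and $\tau^{(2)}$ is a 2KP $\tau$-function for which $\tau^{(2)}(\bt,[M])$ is itself a coupling. In particular, the condition does not depend on $d\mu_0$. If $F(\mathbf 0,M)=1$, one may take $\sigma=1$.
\end{proposition}
\begin{pf}
We use the standard fact that the KP $\tau$-functions supported on $\ell(\mu)\le N$ are those with coefficients
\begin{equation}
\pi(\mu)=\det\big(\ell_i(x^{\mu_j+N-j})\big)_{1\le i,j\le N},
\label{minors}
\end{equation}
for linear functionals $\ell_1,\dots,\ell_N$ on $\C[x]$. Hence the values at $[M]$ of polynomial $\tau$-functions are exactly the ratios $\det(\phi_i(x_j))/\Delta(x)$, with polynomials $\phi_i$ evaluated at the eigenvalues of $M$.

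{\it Sufficiency.} The linear type is clear. Otherwise, let $T$ be the symmetry with kernel $\tau^{(2)}(\pm\bt,\tilde\bt)$. By the Andr\'eief identity,
\[
Z_F=N!\sum_{\ell(\mu)\le N}\pi(\mu)\,T|\mu\rangle ,
\]
where $\pi$ is given by (\ref{minors}) with $\ell_i(f)=\int f\phi_i\,p\,d\mu_0$. Finitely many coordinates of $Z_F$ involve only finitely many $\mu$. To check one Pl\"ucker relation, we may therefore truncate $\pi$ to a rectangle. The truncation lies in $\TT\cap\FF$, so the relation holds.

{\it Necessity.} Put $G(x)=\Delta(x)^2F(\bt,\operatorname{diag}x)$ on $\R^N$. A given Pl\"ucker relation for $Z[\nu]$ involves only the moments of $\nu$ up to some order. The Hankel matrices of $d\mu_0$ are invertible, so some $p\,d\mu_0$ has the same moments up to that order. Hence $G$ is integrable.

If $F$ is not of linear type, neither is $G$. Proposition \ref{andreief} then gives $G=\det(\phi_i(x_j))\,f(x)$, where $f=\omega^\epsilon\hat gL_v(y(x_1)\wedge\dots\wedge y(x_N))$. Multiplying $\phi$ and dividing $y$ by a rational function, we make the $\phi_i$ polynomials without a common complex zero. They are linearly independent, since $G\ne0$. Consequently $\det(\phi_i(x_j))$ has no factor $x_j-b$ with $b\in\C$. The denominator of each coordinate of $f$ is a product of such factors, and $G$ has polynomial coordinates. Therefore $f$ has polynomial coordinates.

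Being antisymmetric, $f$ has an expansion
\[
f(x)=\Delta(x)\sum_{\ell(\mu)\le N}s_\mu(x)\,T|\mu\rangle .
\]
This defines $T:\FF\to\hF$ if we set $T|\mu\rangle=0$ for $\ell(\mu)>N$. For $\tau\in\TT\cap\FF$, the truncation of $\tau$ to $\ell(\mu)\le N$ has the form (\ref{minors}), and $T\tau=(\ell_1\otimes\dots\otimes\ell_N)f$. On any finite set of coordinates of $f$, each $\ell_i$ acts in the same way as some finitely supported measure $\nu_i$ on $D^\circ$. The corresponding coordinates of $T\tau$ are then those of
\[
\omega^\epsilon\hat gL_v\Big(\int y\,d\nu_1\wedge\dots\wedge\int y\,d\nu_N\Big)\in\TT .
\]
So $T$ is a symmetry. It is not of linear type, and by Proposition \ref{linear} its kernel is $\tau^{(2)}(\pm\bt,\tilde\bt)$. Taking $\sigma([M])=\det(\phi_i(x_j))/\Delta(x)$ gives the stated formula.

Finally, if $F(\mathbf 0,M)=1$, the polynomial $\sigma([M])$ divides $1$.
\end{pf}

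\begin{remark}\rm
The deformation $\det p(M)$ may be replaced by $\exp(\sum_i\tilde t_i\tr M^i)$, with formal parameters $\tilde t_i$. Indeed, the Pl\"ucker relations are homogeneous in $p$, and the coefficients of $\exp(\sum\tilde t_ix^i)$ are related to the $\tilde t_i$ by an invertible graded substitution. For couplings that are only analytic in the eigenvalues, Proposition \ref{andreief} applies if the integral is a $\tau$-function for all continuous weights of compact support, since point masses are limits of these.
\end{remark}

We can now prove the converse of \cite[Prop.~4.2]{HO}. Any conjugation invariant power series can be written as
\[
\Phi(M)=\sum_{\ell(\lambda)\le N}c_\lambda\,d_{\lambda,N}\,s_\lambda([M]),\qquad d_{\lambda,N}:=s_\lambda([\mathbf I_N]).
\]

\begin{corollary}
For $\Phi\ne0$, the formal series $\int d\mu(M)\det p(M)\,\Phi(AM)$ in the $N\times N$ matrix $A$ is the value at $\bt=[A]$ of a KP $\tau$-function for every $p$ if and only if the $c_\lambda$, extended by zero, have the form {\rm(\ref{diag})}.
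\end{corollary}
\begin{pf}
The average of $d_{\lambda,N}s_\lambda([AM])$ over unitary conjugates of $M$ is $s_\lambda([A])s_\lambda([M])$. So the series is $Z_F([A];p)$, with $F=\sum c_\lambda s_\lambda(\bt)s_\lambda([M])$. Truncation to $\ell(\lambda)\le N$ preserves $\TT$, so the condition says that $Z_F\in\TT$ for all $p$. If this holds, then $\Delta^2F$ is integrable, as in the last proof. Its values therefore lie in $\TT$, which gives (\ref{test}) and hence (\ref{diag}). Conversely, (\ref{diag}) makes $Z_F$ the image under $\hat C$ of the $\tau$-function of the ordinary Hermitian matrix model.
\end{pf}

\begin{example}\label{notsym}\rm
The factor $\sigma$ cannot be omitted in general. For $N\ge2$, the coupling
\[
F=\tr M\,\exp\Big(\sum_it_i\tr M^i\Big)
\]
has the form (\ref{main}) with $\sigma=s_{(1)}$. It acts on the ordinary matrix integrals as $\partial/\partial t_1$, and so sends all of them to $\tau$-functions. But this operator is not a symmetry, even on $\ell(\lambda)\le N$, since it sends $s_{(3,1)}$ to $s_{(3)}+s_{(2,1)}\notin\TT$.
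\end{example}

\subsection{Variable numbers of eigenvalues and Fredholm determinants}

We finally drop the assumption that only one $G_n$ is nonzero. Let $K$ be an $m\times m$ array, and let $u_p\in U$, $v_p\in V$ for $p\in[m]$. Take auxiliary generators $\xi'_p,\eta'_p$, and let $\Gamma$ be the substitution $\xi'_p\mapsto u_p$, $\eta'_p\mapsto v_p$. Define
\begin{equation}
W_P:=\Gamma\,e^{\partial_K}\prod_{p\in P}\xi'_p\eta'_p ,
\end{equation}
where $\partial_K$ acts on the auxiliary generators. Then $\sum_Pw_PW_P\in\TT$, being the image of $\exp(\sum w_p\xi'_p\eta'_p)$ under a symmetry. If $K_P$ is the principal submatrix on $P$, with cofactors $\cof_{pq}$, then
\begin{equation}
W_P=\det K_P+\sum_{p,q\in P}\cof_{pq}(K_P)\,u_pv_q+\dots+\prod_{p\in P}u_pv_p .
\label{W}
\end{equation}
By the chain rule, applying $e^{\partial_C}$ to $W_P$ replaces $K_{pq}$ by $K_{pq}+\langle C,u_pv_q\rangle$. The rescaling $u_p\mapsto s_pu_p$, $v_p\mapsto v_p/s_p$, $K_{pq}\mapsto s_pK_{pq}/s_q$ leaves $W_P$ unchanged.

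\begin{proposition}\label{fredholm}
A system $G$ on $D$ is integrable if and only if it is of linear type or, for some finitely supported $\nu_0$ and some $\hat g\in\GG$,
\begin{equation}
Z\Big[\nu_0+\sum_{p=1}^mw_p\delta_{x_p}\Big]=\hat g\sum_{P\subset[m]}w_PW_P
\label{fred}
\end{equation}
for every $m$, every $w$, and all $x$ in a dense open subset of $D^m$. Here
\[
u_p=u(x_p),\quad v_p=v(x_p),\quad K_{pp}=h(x_p),\quad K_{pq}=K(x_p,x_q)\ \ (p\ne q),
\]
with functions $u,v,h$ and $K$ analytic on dense open subsets of $D$ and $D^2$, respectively.
\end{proposition}

In the KP variables, by (\ref{wick}), the right side of (\ref{fred}) is the Fredholm determinant
\begin{equation}
\tau_0(\bt)\,\det\left(\delta_{pq}+w_p\Big(K_{pq}+\frac{[\hat g(u_pv_q)](\bt)}{\tau_0(\bt)}\Big)\right),\qquad\tau_0=\hat g1.
\end{equation}

\begin{pf}
Sufficiency follows by continuity. Let $G$ be integrable and not of linear type, and take $\nu_0$ from Lemma \ref{nondeg}(a). The function $\nu\mapsto Z[\nu_0+\nu]$ again comes from an integrable system. Passing to this system and applying an element of $\GG$, we may assume that
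\[
G_0=1,\qquad G_1(x)=h(x)+X(x),\qquad X(x)^2\equiv0,\qquad X(x)X(x')\not\equiv0 .
\]
On the dense open set where a chosen entry of $X$ is nonzero, write $X=uv$ with $u,v$ analytic. Consider tuples in this set for which the matrices $X_p=u_pv_p$ satisfy $X_pX_q\ne0$ whenever $p\ne q$. We prove that $G(x_P)=W_P$ by induction on $|P|$. This is clear for $|P|\le1$.

{\it Two points.} First take $K_{12}=K_{21}=0$. By Lemmas \ref{cube} and \ref{ann}(b), $G(x_1,x_2)-W_{\{1,2\}}$ is a scalar plus an element of $\spn(u_1v_2,u_2v_1)$. By (\ref{W}), there is a unique choice of $K_{12}$ and $K_{21}$ that makes this difference a scalar. These values depend analytically on $(x_1,x_2)$. Since $G$ is symmetric, they are $K(x_1,x_2)$ and $K(x_2,x_1)$ for a single function $K$. The remaining scalar vanishes by Lemma \ref{cube}, because $X_1X_2\ne0$ implies $B(1,W_{\{1,2\}})\ne0$.

{\it Three or more points.} Let $m\ge3$ and $\theta=G(x_{[m]})-W_{[m]}$. By Lemma \ref{cube}, $\theta=c+Y$ with $c\in\C$ and $YX_p=0$ for all $p$. If $Y=0$, then $c\,B(1,W_{\{1,2\}})=0$, and we are done. Suppose that $Y\ne0$.

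By Lemma \ref{ann}(b), $Y\in\spn(u_1v_p,u_pv_1)$ for each $p\ge2$. Both coefficients are nonzero, since otherwise $YX_q\ne0$ for $q\notin\{1,p\}$. So $Y$ has rank two, its column space contains every $u_p$, and its row space contains every $v_p$. Apply $e^{\partial_C}$ to both families, with $C$ finitely supported and $\langle C,Y\rangle=-c$. This changes the array $K$ and reduces us to the case $\theta=Y$.

Write $Y=u'v''-u''v'$. Then
\[
Y\,(\alpha u'+\beta u'')(\alpha'v'+\beta'v'')=(\beta\alpha'-\alpha\beta')\,u'v''u''v' .
\]
Since $YX_p=0$, we may rescale so that $u_p$ and $v_p$ have the same coordinates in the bases $(u',u'')$ and $(v',v'')$. Thus $Yu_pv_q=\varepsilon_{pq}\,u'v''u''v'$, where $\varepsilon$ is antisymmetric and $\varepsilon_{pq}\ne0$ for $p\ne q$.

The part of $W_P$ of degree at least two is a multiple of $Y^2$. Since $Y^3=0$, the cubic part of $B(e^Y,e^Y)=0$ gives $B(Y,Y^2)=0$. So, by Lemma \ref{basic}(b) and (\ref{W}),
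\[
B(Y,W_P)=0\iff\sum_{p,q\in P}\varepsilon_{pq}\cof_{pq}(K_P)=0 .
\]
By Lemma \ref{cube}, this holds for $|P|=2$, which says that $K$ is symmetric. Its cofactor matrix is then symmetric, so the condition also holds for $P=[m]$. Now the relation $B(Y,2W_{[m]}+Y)=0$ of Lemma \ref{cube} gives $Y^2=0$. This is impossible, since $Y$ has rank two.
\end{pf}

\begin{example}\rm
For the 2KP-Toda hierarchy, let $D$ be a product of two curves, with points $(x,y)$. Take $\nu_0=0$, $\hat g=1$, $h=0$, $K=0$, and
\[
u=\sum_{i\ge0}\rho_ix^i\xi_i,\qquad v=\sum_{j\ge0}\tilde\rho_jy^j\eta_j ,
\]
where the $\xi_i$ belong to the first copy of $\Z$ in (\ref{toda}) and the $\eta_j$ to the second. With $\rho_i=\tilde\rho_i=1$ for $i<0$, the coordinate of $G_N$ at (\ref{toda}) is
\[
\pm\, r_\lambda(N)\,\tilde r_\mu(N)\,\Delta(x)\Delta(y)\,s_\lambda(x)s_\mu(y).
\]
Up to signs and factors $N!$, these are the multiple integrals of \cite[Prop.~4.6]{HO}, which include the externally coupled two-matrix models. Proposition \ref{fredholm} describes all the other systems whose integrals solve the hierarchy for every measure.
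\end{example}

\end{document}
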